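# An Elementary Proof of the Local Structure Theorem for the Moduli Space of Constant Mean Curvature Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusner, Mazzeo and Pollack showed that the moduli space of complete constant mean curvature surfaces in $\mathbb R^3$ with $k$ ends is locally a real analytic variety, and that for $k\ge3$ it is an orbifold of dimension $3k-6$ near any surface without $L^2$ Jacobi fields. We give a proof in which the linear theory reduces to one application of the Lax–Milgram lemma and an initial value problem for ordinary differential equations. It uses no indicial roots, parametrices, duality of weighted spaces or relative index theorem.

## I. Introduction

A basic question about a complete surface of constant mean curvature is in how many ways it can be deformed. Locally, the answer is a theorem of Kusner, Mazzeo and Pollack [9]. The purpose of this note is to prove their theorem with less machinery.

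By a *CMC surface* we mean a proper immersion $f:\Sigma\to\mathbb R^3$ of a connected surface of finite topology whose principal curvatures have sum $\mathbf H=1$. The unit normal $\nu$ is chosen so that on a sphere it points outward. The surface is *Alexandrov embedded* if its ends are embedded and $f$ extends to a proper immersion of a three-manifold $\Omega$ with boundary $\Sigma$ and outward normal $\nu$. Every embedded CMC surface has this property.

The first noncompact examples were the periodic surfaces of revolution found by Delaunay [1]. The embedded ones, including the cylinder, are called *unduloids*. Meeks [14] showed that no Alexandrov embedded CMC surface has just one end. Korevaar, Kusner and Solomon [7] showed that those with two ends are unduloids, and that in general every end is asymptotic to an unduloid. Examples with three or more ends were first constructed by Kapouleas [3].

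Let $\mathcal M_k$ be the space of Alexandrov embedded CMC surfaces with $k$ ends, up to reparametrization and Euclidean motion. Its topology is recalled in §II. The *symmetry group* $G$ of $f$ consists of the diffeomorphisms $\sigma$ of $\Sigma$ such that $f\circ\sigma=g_\sigma\circ f$ for some motion $g_\sigma$. For an embedded surface, this is its isotropy group in the Euclidean group. Under any variation of a CMC surface,
$$\dot{\mathbf H}=-L\langle \dot f,\nu\rangle,\qquad L=\Delta+|A|^2, \tag{1.1}$$
where $A$ is the second fundamental form. Solutions of $Lu=0$ are called *Jacobi fields*.

**Theorem 1.2** [9]. *The space $\mathcal M_k$ is locally a finite dimensional real analytic variety. More precisely, let $k\ge3$ and $\Sigma\in\mathcal M_k$. Then $G$ is finite, and a real analytic family of immersions identifies a neighborhood of $\Sigma$ with $Z/G$. Here $Z$ is an invariant real analytic subset of a ball in a finite dimensional orthogonal representation of $G$. If*
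$$u\in L^2(\Sigma),\quad Lu=0\quad\Longrightarrow\quad u=0, \tag{1.3}$$
*then $Z$ is the whole ball, and its dimension is $3k-6$.*

This is proved in Theorems 4.4 and 5.3.

**Remark 1.4.** As in [9], the variety is an analytic zero set in which congruent surfaces are identified. The cases $k\le2$ are settled by the results quoted above. In particular, $\mathcal M_2$ is the half-open interval $(-1,1)/\pm1$; see (2.1).

**Remark 1.5.** We have stated the theorem in the general form of [9, Remark 1.7], which is the one used in later work [2, 8, 12]. If $\Sigma$ is embedded and its ends point in distinct directions, then all nearby surfaces are embedded (Lemma 2.7). Two ends pointing in the same direction may cross after an arbitrarily small tilt. In that case our chart, like the one constructed in [9], contains all nearby solutions, and we do not assert that they are all embedded.

The proof in [9] takes from Mazzeo, Pollack and Uhlenbeck [13] a Fredholm theory for asymptotically periodic operators and a decomposition lemma for their solutions. It obtains surjectivity by duality, on spaces of growing functions. It then finds the dimension by deforming the ends to cylinders and applying Melrose's relative index theorem [15]. Later papers [11, 12] analyze a half unduloid by separation of variables, but the global theory, as surveyed in [10], still passes through patched parametrices, duality and the decomposition lemma.

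We replace all of these steps by Proposition 3.1. The index is unaffected by changes on a compact set, so we make the potential negative on the core of the surface. The quadratic form then becomes coercive on functions whose three lowest Fourier modes vanish along each end. The missing modes are recovered by integrating outward from the core, and their initial values are the $3k$ free parameters. In the nonlinear problem we parametrize unduloids by arclength. They then all have the same period, so analyticity holds uniformly along the ends, and cylindrical ends need no separate treatment.

Several ingredients are borrowed. The scheme of bending the ends and applying a Liapunov–Schmidt reduction is that of [9]. The separation of low and high modes on an unduloid is used by Mazzeo and Pacard [11], whose analysis is the closest to ours. The symplectic form on asymptotic data comes from [13] and [9]. Dimension counts without a relative index theorem are known in related settings; see Pérez and Ros [17] and Pacard [16]. Formula (2.1) is Kenmotsu's [5], the description of coaxial unduloids as a disc appears in [8, 12], and conjugating a quadratic form by an exponential weight is Agmon's device.

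For $k\ge3$, the only result we quote about CMC surfaces is the asymptotics theorem, Theorem 2.5. The other tools are textbook material.

## II. Background Material

Let $\omega(\theta)=(\cos\theta,\sin\theta,0)$ and $e_3=(0,0,1)$. For $b\in\mathbb C$ with $|b|<1$, put
$$\zeta=1+be^{is},\qquad r=|\zeta|,\qquad z(s)=\int_0^s\frac{\operatorname{Re}\zeta}{|\zeta|},\qquad D_b(s,\theta)=r\,\omega+z\,e_3. \tag{2.1}$$
From $\zeta'=i(\zeta-1)$ we get $z'-ir'=\zeta/|\zeta|$. Hence $D_b$ has metric $ds^2+r^2d\theta^2$, normal $z'\omega-r'e_3$, and principal curvatures
$$(\arg\zeta)'=\operatorname{Re}\frac{\zeta-1}{\zeta},\qquad \frac{z'}{r}=\operatorname{Re}\frac1\zeta .$$
Their sum is $1$, and each is at most $1/r$ in absolute value. Thus
$$0<r<2,\qquad |A|^2\le 2/r^2. \tag{2.2}$$
The neck radius is $1-|b|$, and $D_b(s+c,\theta)=D_{be^{ic}}(s,\theta)+z(c)e_3$. So the $D_b$ are exactly the unduloids about the vertical axis. Since $z'>0$, each is a graph $r=\rho_b(z)$. The map
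$$b\longmapsto(\rho_b(0),\rho_b'(0))=\big(|1+b|,\,-\tan\arg(1+b)\big) \tag{2.3}$$
is a diffeomorphism onto its image.

To move the axis we use the four dimensional space $\mathfrak m$ of Killing fields
$$Y(\mathbf x)=a+\mathbf x_3\,c-\langle\mathbf x,c\rangle e_3,\qquad a,c\perp e_3 .$$
Every motion near the identity factors uniquely as a small screw motion about the axis followed by $e^Y$, with $Y\in\mathfrak m$ small. The screw motion can be absorbed by changing $b$ and shifting $(s,\theta)$. Therefore $(\beta,Y)\in\mathbb C\oplus\mathfrak m$ are local coordinates for the unduloids $e^Y\circ D_{b+\beta}$ near $D_b$.

Call a function of $(s,\theta)$ *low* if on each circle it lies in the span of $1,\cos\theta,\sin\theta$. Let $\Pi$ be the orthogonal projection onto this span. The three coefficients of a low Jacobi field on $D_b$ solve
$$r^{-1}(ry')'+(|A|^2-n^2r^{-2})y=0,\qquad n=0,1,1 .$$
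These fields therefore form a six dimensional space $W_b$.

**Lemma 2.4.** *The normal part of the derivative of $e^Y\circ D_{b+\beta}$ at $(\beta,Y)=0$ defines an isomorphism $\mathbb C\oplus\mathfrak m\to W_b$. Elements of $W_b$ and their derivatives grow at most linearly.*

*Proof.* By (1.1) these normal parts are Jacobi fields. The variations of $b$ give $z'\dot\rho_b$, and by (2.3) these are two independent solutions with $n=0$. They grow at most linearly because $\dot r$ and $\dot z'$ are periodic. The field $Y$ gives
$$z'\langle a,\omega\rangle+(zz'+rr')\langle c,\omega\rangle .$$
These are four independent solutions with $n=1$, since $z'$ is positive and periodic while $z$ grows linearly. ∎

From now on, an estimate $O(\cdot)$ along an end is understood to hold for all derivatives as well. We say that a CMC surface has *$k$ Delaunay ends* if $\Sigma$ is obtained from a compact core $K$ by attaching cylinders $E_j=[0,\infty)\times S^1$, $1\le j\le k$, on which
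$$f=g_j\circ(D_{b_j}+v_j\,\omega),\qquad v_j=O(e^{-\lambda s}).$$
Here the $g_j$ are motions, $\lambda>0$, and the radii $r+v_j$ are positive.

**Theorem 2.5** (Meeks [14], Korevaar–Kusner–Solomon [7]). *An Alexandrov embedded CMC surface with $k$ ends has $k$ Delaunay ends. Far enough out, each end encloses in $\Omega$ a copy of the solid region inside its radial graph.*

See [6, §1] for this formulation in the Alexandrov embedded case.

An end determines its asymptotic unduloid. Indeed, the centers of its cross sections determine the axis, and two periodic profiles whose difference tends to zero are equal. The coordinates on an end are thus unique up to $(s,\theta)\mapsto(s+c,\pm\theta+c')$.

**Definition 2.6.** Let $f_n$ and $f$ be CMC immersions of $\Sigma$ with $k$ Delaunay ends. We write $f_n\to f$ if the convergence is smooth on compact sets and, for one choice of the cylinders $E_j$, the data $g_j,b_j,v_j$ of $f_n$ converge to those of $f$. The $v_j$ are required to converge uniformly with all derivatives.

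Let $\mathcal D_k$ be the set of all CMC surfaces with $k$ Delaunay ends, up to reparametrization and motion. A subset $\mathcal U$ is *open* if $f_n\to f$ and $[f]\in\mathcal U$ imply $[f_n]\in\mathcal U$ for large $n$. We give $\mathcal M_k\subset\mathcal D_k$ the subspace topology.

So nearby surfaces are small graphs over nearby asymptotes, as in [9]. The graphs are measured there in weighted Sobolev norms, and Lemma 5.1 shows that this makes no difference.

**Lemma 2.7.** *The set $\mathcal M_k$ is open in $\mathcal D_k$. So is the set of embedded surfaces whose ends point in distinct directions.*

*Proof.* Let $f_n\to f$, with $f$ Alexandrov embedded. Cut off the solid ends of $\Omega$ along planar discs. The boundary of what remains is compact, and $f_n$, capped with the corresponding discs, is a $C^1$-small perturbation of it. This perturbation extends over a collar to give an immersion of the remaining part of $\Omega$. Attaching the solid regions inside the ends of $f_n$ shows that $f_n$ is Alexandrov embedded.

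If the directions are distinct, then outside a fixed ball the ends of $f_n$ are radial graphs in disjoint tubes. On a compact set, embeddedness is a $C^1$-open condition. ∎

It therefore suffices to prove Theorem 1.2 for $\mathcal D_k$.

### Weighted Spaces and Asymptotic Jacobi Fields

Fix a CMC surface with $k$ Delaunay ends. Let $E=\bigcup E_j$, extend $s$ by zero over $K$, and put $K_R=\{s\le R\}$. Fix a smooth cutoff $\chi(s)\in[0,1]$ which vanishes near $K$ and equals $1$ for $s\ge1$. For $\delta>0$, let $H^m_\delta$ be the space of decaying functions with norm
$$\|u\|_{m,\delta}^2=\sum_{i\le m}\int_\Sigma e^{2\delta s}|\nabla^iu|^2 .$$

Let $W=\bigoplus W_{b_j}$, regarded as a $6k$ dimensional space of functions on $E$. The Wronskian
$$\{w,\tilde w\}=\sum_j\int_{E_j\cap\{s=R\}}(w\,\partial_s\tilde w-\tilde w\,\partial_sw)\,r\,d\theta$$
does not depend on $R$. It is nondegenerate because Cauchy data can be prescribed freely. An exponentially decaying $w$ pairs to zero with every $\tilde w$, by Lemma 2.4, and so vanishes. Hence for $m\ge2$ we have a direct sum
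$$X^m_\delta=H^m_\delta\oplus\chi W .$$

## III. The Jacobi Operator

Choose a smooth *model metric* on $\Sigma$ which on $E_j$ is that of $D_{b_j}$. Let $q=-1$ on $K$ and $q=\chi|A_j|^2-(1-\chi)$ on $E_j$, where $A_j$ is the second fundamental form of $D_{b_j}$. With $\Delta_0$ the Laplacian of the model metric, set
$$L_0=\Delta_0+q,\qquad Bu=\Pi u|_{\partial K}\in\mathbb R^{3k}.$$
For $s\ge1$, $L_0$ is the Jacobi operator of the asymptotic unduloid.

**Proposition 3.1.** *For $0<\delta<1/\sqrt2$ and $m\ge0$, the map*
$$(L_0,B):X^{m+2}_\delta\longrightarrow H^m_\delta\oplus\mathbb R^{3k}$$
*is an isomorphism.*

*Proof.* We use the model metric throughout. Put
$$Q(u,\phi)=\int_\Sigma\nabla u\cdot\nabla\phi-qu\phi,\qquad V=\{\eta\in H^1(\Sigma):\Pi\eta=0\text{ on }E\}.$$
On $E$, an element of $V$ contains only modes $|n|\ge2$, so $\int_E|\nabla\eta|^2\ge4\int_Er^{-2}\eta^2$. By (2.2),
$$\int_Eq\eta^2\le\tfrac12\int_E|\nabla\eta|^2,\qquad\int_E\eta^2\le\int_E|\nabla\eta|^2 .$$
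Since $q=-1$ on $K$, it follows that for some $c>0$,
$$Q(e^{-\delta s}\eta,e^{\delta s}\eta)=Q(\eta,\eta)-\delta^2\int_E\eta^2\ \ge\ c\,\|\eta\|_{H^1}^2\qquad(\eta\in V). \tag{3.2}$$
Note also that $V$ is $Q$-orthogonal to the low functions supported in $E$.

*Injectivity.* Suppose $L_0u=0$ and $Bu=0$. Let $\eta$ equal $u$ on $K$ and $u-\Pi u$ on $E$. The traces agree because $Bu=0$, so $\eta\in V\cap H^1_\delta$. The decay of $\eta$ permits integration by parts, which gives $0=Q(u,\eta)=Q(\eta,\eta)$. Hence $\eta=0$ by (3.2). Thus $u$ vanishes on $K$, and on $E$ it is a low solution with zero Cauchy data. So $u=0$.

*Surjectivity.* Any value of $B$ is attained by a compactly supported function, so it suffices to solve $L_0u=h$, $Bu=0$. By (3.2) and the Lax–Milgram lemma, there is $u_0\in e^{-\delta s}V$ with $Q(u_0,\phi)=-\int h\phi$ for all compactly supported $\phi\in V$. On all compactly supported $H^1$ functions, consider
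$$\ell(\phi)=Q(u_0,\phi)+\int_\Sigma h\phi-\int_E(\Pi h)\phi .$$
This vanishes if $\phi\in V$, and also if $\phi$ is low and supported in $E$. Every $\phi$ with $B\phi=0$ is a sum of two such functions. Therefore $\ell(\phi)=\int_{\partial K}\gamma\phi$ for some low function $\gamma$ on $\partial K$.

Let $u_1$ be zero on $K$, and on $E$ the low solution of the initial value problem
$$L_0u_1=\Pi h,\qquad u_1|_{s=0}=0,\qquad\partial_su_1|_{s=0}=\gamma .$$
Integration by parts gives $Q(u_1,\phi)=-\int_E(\Pi h)\phi-\ell(\phi)$. Hence $u=u_0+u_1$ is a weak solution of $L_0u=h$, and $Bu=0$.

It remains to see that $u\in X^{m+2}_\delta$. For $s\ge1$, variation of constants expresses each coefficient of $u_1$ as a homogeneous solution plus
$$\int_s^\infty\Gamma(s,t)\,h_n(t)\,r(t)\,dt .$$
Here $h_n$ is the corresponding coefficient of $h$, and $\Gamma(s,\cdot)$ is the solution of the homogeneous equation on the unduloid with $\Gamma=0$ and $r\,\partial_t\Gamma=1$ at $t=s$. We have $\Gamma(s+2\pi,t+2\pi)=\Gamma(s,t)$, so Lemma 2.4 gives $|\Gamma(s,t)|\le C(1+|t-s|)$. Since $(1+t)e^{-\delta t}$ is integrable on $[0,\infty)$, Young's inequality puts the integral in $H^0_\delta$.

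Thus $u-\chi w\in H^0_\delta$ for some $w\in W$, and $L_0(u-\chi w)\in H^m_\delta$. The local elliptic estimates are uniform by periodicity. Summing them with the weight gives $u-\chi w\in H^{m+2}_\delta$. ∎

The first consequence is that a single weight serves for all surfaces.

**Corollary 3.3.** *On any CMC surface with Delaunay ends, $v_j=O(e^{-\lambda s})$ for every $\lambda<1/\sqrt2$.*

*Proof.* Suppose this holds for some $\lambda>0$. Let $u=\chi z'v_j$ on $E_j$ and $u=0$ on $K$. Expanding $\mathbf H(D_{b_j}+v_j\omega)=1$ by (1.1) gives $L_0u=O(e^{-2\lambda s})$.

Take $0<\delta<\min(2\lambda,1/\sqrt2)$ and $0<\delta'<\min(\lambda,\delta)$. By Proposition 3.1, some element of $X^{m+2}_\delta$ has the same image as $u$ under $(L_0,B)$. By injectivity for the weight $\delta'$, this element is $u$, and its component in $\chi W$ is zero. So $u\in H^{m+2}_\delta$ for all $m$, and $v_j=O(e^{-\delta s})$. Finitely many repetitions give the claim. ∎

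From now on $\delta=1/2$ and $\lambda=2/3$, and we write $X=X^4_\delta$.

**Theorem 3.4.** *The operator $L:X\to H^2_\delta$ is Fredholm of index $3k$. If (1.3) holds, it is surjective.*

*Proof.* The coefficients of $L-L_0$ are $O(e^{-\lambda s})$. So the elliptic operators $L_t=L_0+t(L-L_0)$, $0\le t\le1$, form a continuous path of bounded maps $X\to H^2_\delta$. For $u\in H^4_\delta$, Proposition 3.1 gives
$$\|u\|_{4,\delta}\le C\|L_tu\|_{2,\delta}+Ce^{-\lambda R}\|u\|_{4,\delta}+C_R\|u\|_{H^4(K_R)} .$$
Fix $R$ large enough to absorb the middle term, and apply the interior estimate for $L_t$ to the last. This yields
$$\|u\|_{4,\delta}\le C\big(\|L_tu\|_{2,\delta}+\|u\|_{L^2(K_{R+1})}\big). \tag{3.5}$$
By Rellich's lemma, and since $W$ is finite dimensional, each $L_t$ has finite dimensional kernel and closed range. The index is constant along a continuous path of such operators [4, Ch. IV, §5]. At $t=0$ it is $3k$, by Proposition 3.1.

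Now let $u,\tilde u\in\ker L$ have components $w,\tilde w\in W$. Green's formula on $K_R$ gives
$$0=\int_{\partial K_R}(u\,\partial_n\tilde u-\tilde u\,\partial_nu)\longrightarrow\{w,\tilde w\}\qquad(R\to\infty),$$
since each error term is exponentially small. So the image of $\ker L$ in $W$ is isotropic, and has dimension at most $3k$. If (1.3) holds, then $u\mapsto w$ is injective, because $w=0$ implies $u\in L^2$. Hence $\dim\ker L\le3k=\operatorname{ind}L$, and the cokernel is zero. ∎

## IV. The Smooth and the General Case

Let $k\ge3$. The ends are bi-Lipschitz to half cylinders, so $\Sigma$ is conformally a closed Riemann surface with at least three punctures. Such a surface has only finitely many conformal and anticonformal automorphisms. Hence $G$ is finite, and no nonzero Killing field of $\mathbb R^3$ is everywhere tangent to $f$. The normal parts $\langle Y,\nu\rangle$ of the Killing fields therefore form a six dimensional space $\mathcal K$ of Jacobi fields. On $E_j$ each of them is a low Jacobi field of $D_{b_j}$ plus $O((1+s)e^{-\lambda s})$, so $\mathcal K\subset X$.

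The motions $g_\sigma$ have a common fixed point. Cut each end by a plane perpendicular to its axis, all at the same distance from this point, and take this plane as $z=0$. Choose the distance so large that restriction to $K$ is injective on $\mathcal K$. Then $G$ preserves $K$ and permutes the $E_j$ by maps $(s,\theta)\mapsto(s,\pm\theta+c)$. Choose a smooth $G$-equivariant vector field $\xi$ along $f$ which is the radial field $\omega$ on each $E_j$ and satisfies $\langle\xi,\nu\rangle>0$.

Let $P=(\mathbb C\oplus\mathfrak m)^k$, with elements $p=(\beta_j,Y_j)_{j=1}^k$. For small $x=(p,u)\in P\oplus H^4_\delta$, define $F(x)=f+u\xi$ on $K$. On $E_j$, in Euclidean coordinates for which $g_j$ is the identity, define
$$F(x)=(1-\chi)(f+u\xi)+\chi\;e^{Y_j}\circ\big(D_{b_j+\beta_j}+(v_j+u)\,\omega\big). \tag{4.1}$$
Then $F(0)=f$. By (2.1), $dF(x)\to df$ uniformly on $\Sigma$ as $x\to0$, so $F(x)$ is an immersion for small $x$. Put
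$$N(x)=\mathbf H(F(x))-1 .$$
The group $G$ acts orthogonally on functions by $u\mapsto u\circ\sigma^{-1}$, and on $P$ by permuting the factors and rotating or reflecting the $Y_j$. We have $F(\sigma x)=g_\sigma\circ F(x)\circ\sigma^{-1}$, so $N$ is equivariant.

**Lemma 4.2.** *Near $0$, the map $N:P\oplus H^4_\delta\to H^2_\delta$ is real analytic. Moreover $DN(0)=-L\circ T$ for an isomorphism $T:P\oplus H^4_\delta\to X$.*

*Proof.* Write $j^2v$ for the 2-jet of $v$. By (2.1),
$$\mathbf H(D_b+v\omega)-1=\Theta(be^{is},j^2v),$$
where $\Theta$ is real analytic and $\Theta(\cdot,0)=0$. Motions preserve mean curvature, so for $s\ge1$,
$$N(x)=\Theta\big((b_j+\beta_j)e^{is},\ j^2v_j+j^2u\big).$$
At $x=0$ these arguments stay in a compact subset of the domain of $\Theta$. On the compact set $K_1$, $N$ is also analytic in $p$ and $j^2u$, by (4.1).

Thus, in finitely many coordinate patches, $N(x)(y)=\Phi(y,p,j^2u(y))$. The function $\Phi(y,p,J)$ and its $y$-derivatives are bounded and holomorphic for $(p,J)$ in a complex polydisc independent of $y$. They are $O(e^{-\lambda s})$ when $J=0$.

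By Cauchy's inequalities, the Taylor coefficients of degree $d$ in $(p,J)$ have $C^2$ norm at most $CM^d$. Those of monomials not involving $J$ satisfy the same bound in $H^2_\delta$. In dimension two, $H^2_\delta$ is a Banach algebra, and it is a module over the bounded $C^2$ functions. So the Taylor series of $N$ converges in $H^2_\delta$ for small $x$.

By (1.1), $DN(0)=-L\circ T$, where $Tx=\langle DF(0)x,\nu\rangle$. Explicitly,
$$T(p,u)=\langle\xi,\nu\rangle u+\chi w_p+O((1+s)e^{-\lambda s}).$$
Here $p\mapsto w_p$ is the isomorphism $P\to W$ of Lemma 2.4, and the last term depends only on $p$. The factor $\langle\xi,\nu\rangle$ is bounded away from zero and has bounded derivatives. Hence $T$ is an isomorphism. ∎

To remove the motions, we restrict $N$ to the $G$-invariant subspace
$$S=\Big\{(p,u):\int_Ku\psi=0\ \text{ for all }\psi\in\mathcal K\Big\}.$$
If $T(p,u)=\tilde\psi\in\mathcal K$, then $u=\tilde\psi/\langle\xi,\nu\rangle$ on $K$. The form
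$$(\tilde\psi,\psi)\longmapsto\int_K\frac{\tilde\psi\,\psi}{\langle\xi,\nu\rangle} \tag{4.3}$$
is positive definite on $\mathcal K$, so $S$ is a complement to $T^{-1}\mathcal K\subset\ker DN(0)$. By Theorem 3.4, $DN(0)|_S$ is Fredholm of index $3k-6$, and it is surjective under (1.3). Let $\mathcal N$ be its kernel and $\mathcal R$ its range.

**Theorem 4.4.** *There are an equivariant real analytic embedding $\Psi$ of a ball about $0\in\mathcal N$ into $S$, and a $G$-invariant real analytic subset $Z$ of this ball, such that $\Psi(Z)$ is an open neighborhood of $0$ in $S\cap N^{-1}(0)$. If (1.3) holds, then $Z$ is the whole ball and $\dim\mathcal N=3k-6$.*

*Proof.* Let $\pi_{\mathcal N}$ and $\pi_{\mathcal R}$ be the orthogonal projections. The equivariant map
$$(\pi_{\mathcal N},\ \pi_{\mathcal R}\circ N):S\longrightarrow\mathcal N\oplus\mathcal R$$
has invertible derivative at $0$, so it has a real analytic local inverse. Let $\Psi$ be the restriction of this inverse to a small ball in $\mathcal N\oplus0$. Let $Z$ be the zero set of $(1-\pi_{\mathcal R})\circ N\circ\Psi$, which is a real analytic map between finite dimensional spaces. Under (1.3) we have $\pi_{\mathcal R}=1$, so this map vanishes and $\dim\mathcal N$ equals the index. ∎

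## V. Passage to the Moduli Space

It remains to show that the surfaces $F(\Psi(Z))$ exhaust a neighborhood of $[f]$, and that only $G$ identifies them. Let $\mathcal Z$ be the zero set of $N$ in a small open ball about $0\in P\oplus H^4_\delta$.

**Lemma 5.1.** *Let $x\in\mathcal Z$.*

(a) *The immersion $F(x)$ is a CMC surface with $k$ Delaunay ends. If $x_n\to x$ in $\mathcal Z$, then $F(x_n)\to F(x)$.*

(b) *If $f_n\to F(x)$, then for large $n$ we have $f_n\circ\sigma_n=F(x_n)$. Here $x_n\to x$ in $\mathcal Z$, and the $\sigma_n$ are diffeomorphisms tending to the identity smoothly on compact sets.*

*Proof.* (a) Write $x=(p,u)$. By Sobolev's inequality, $u$ is uniformly small in $C^{2,\alpha}$ and decays exponentially. It solves the uniformly elliptic equation $\Phi(y,p,j^2u)=0$. The Schauder estimates therefore bound each of its derivatives, uniformly on $\Sigma$ and uniformly in $x$. Both claims follow by interpolation.

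(b) The asymptotes of $f_n$ have coordinates $p_n\to p$. By (4.1) we can write $F(p,u)=F(p,0)+u\,\xi_p$, where $\xi_p$ is a transverse vector field. For small $p$ and $t$, the map
$$(y,t)\longmapsto F(p,0)(y)+t\,\xi_p(y) \tag{5.2}$$
is a local diffeomorphism. So over any fixed compact set, for large $n$, there is a unique reparametrization near the identity which puts $f_n$ in the form $F(p_n,u_n)$. Far out on an end, $f_n$ is already a radial graph over its asymptote, and it takes this form after a shift of $(s,\theta)$ tending to zero. By uniqueness the two reparametrizations agree on their overlap.

We obtain $f_n\circ\sigma_n=F(p_n,u_n)$, with $u_n\to u$ uniformly with all derivatives. Corollary 3.3, applied to $f_n$ and $f$, shows that $u_n\in H^4_\delta$.

To get convergence in this space, subtract the equations for $(p_n,u_n)$ and $(p_n,u)$. This gives $\Lambda_n(u_n-u)=-N(p_n,u)$, where
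$$\Lambda_n\phi=\Big(\int_0^1\partial_J\Phi\big(y,p_n,j^2u+t\,j^2(u_n-u)\big)\,dt\Big)\,j^2\phi .$$
The right side $-N(p_n,u)$ tends to zero in $H^2_\delta$. The coefficients of $\Lambda_n$ converge uniformly in $C^2$ to those of $D_uN(x)$. The operator $D_uN(0)=-L\circ\langle\xi,\nu\rangle$ satisfies an estimate of the form (3.5), and such an estimate survives perturbations of small norm. If the ball defining $\mathcal Z$ is small, it therefore holds uniformly for $\Lambda_n$ with $n$ large. Hence $u_n\to u$ in $H^4_\delta$. ∎

**Theorem 5.3.** *If the ball defining $\mathcal Z$ is small enough, then $x\mapsto[F(x)]$ induces a homeomorphism of $(\mathcal Z\cap S)/G$ onto an open neighborhood of $[f]$ in $\mathcal D_k$.*

*Proof.* The map is $G$-invariant, and it is continuous by Lemma 5.1(a).

We first normalize the position of a nearby surface. Let $\tilde f$ be $C^2$-close to $f$ on $K_1$. There are a unique small function $u$ on $K$ and a unique map $\tau:K\to K_1$, uniformly close to the inclusion, such that $\tilde f\circ\tau=f+u\xi$. Define $\mu(\tilde f)\in\mathcal K^*$ by $\psi\mapsto\int_Ku\psi$. Thus $\mu(F(x))=0$ exactly when $x\in S$.

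As $g$ ranges over the motions, the derivative of $g\mapsto\mu(g\circ f)$ at the identity is the invertible map given by (4.3). By the implicit function theorem, there is exactly one motion $g(\tilde f)$ near the identity with $\mu(g(\tilde f)\circ\tilde f)=0$. It depends continuously on $\tilde f$, and $g(F(x))=1$ for small $x\in S$.

*The map is open.* Let $f_n\to F(x)$ with $x\in\mathcal Z\cap S$. Then $g(f_n)\to1$, so $g(f_n)\circ f_n\to F(x)$. By Lemma 5.1(b), these surfaces are reparametrizations of $F(x_n)$, with $x_n\to x$ in $\mathcal Z$. Since $\mu$ vanishes on them, $x_n\in S$.

*The map is injective modulo $G$.* Suppose this fails in every ball. Then there are $x_n,x_n'\to0$ in $\mathcal Z\cap S$, motions $g_n$ and diffeomorphisms $\sigma_n$ such that
$$g_n\circ F(x_n)=F(x_n')\circ\sigma_n,\qquad x_n'\notin Gx_n .$$
Both induced metrics converge uniformly to that of $f$, so the $\sigma_n$ are bi-Lipschitz with constants tending to $1$. The connected set $\sigma_n(K)$ carries $\pi_1(\Sigma)$, which is not cyclic. It cannot lie in a cylinder $E_j$, so it meets $K$.

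By the Arzelà–Ascoli theorem, a subsequence of the $\sigma_n$ converges locally uniformly to an isometry $\sigma$. The $g_n$ are then bounded, and we may assume that they converge too. In the limit we find $\sigma\in G$. Replacing $x_n$ by $\sigma x_n$, we may suppose that $\sigma_n\to\mathrm{id}$ and $g_n\to1$.

Now $\mu(g_n\circ F(x_n))=\mu(F(x_n'))=0$, so $g_n=g(F(x_n))=1$ for large $n$. Also $\sigma_n$ preserves each end, so the asymptotes agree and $p_n=p_n'$. The local injectivity of (5.2) then gives $\sigma_n=\mathrm{id}$ and $u_n=u_n'$ on $K_2$. Outside $K_2$, the functions $u_n$ and $u_n'$ describe the same radial graphs, so they agree there too. Thus $x_n=x_n'$, a contradiction. ∎

Theorems 4.4 and 5.3, together with Lemma 2.7, prove Theorem 1.2.
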